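\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Complete blow-up or peaking: the sharp range of continuation for a quasilinear Hardy-H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the continuation after blow-up of radial, compactly supported solutions to
$$
u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad N\geq3,\quad p>m>1,\quad \sigma>-2.
$$
For $p>p_S(\sigma)=m(N+2\sigma+2)/(N-2)$, we prove that every blow-up is either complete or an isolated peak at the origin, and that a solution has only finitely many peaks. Moreover, every initial condition has a multiple whose solution peaks and can be continued for all times. Below $p_S(\sigma)$, blow-up is always complete. Thus the Sobolev exponent is the exact threshold for peaking, and the Lepin-type bounds and gaps found for self-similar solutions disappear. For every $p$ above the Joseph-Lundgren exponent we also construct peaking solutions of type II, with explicit rates and profiles.
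\end{abstract}

\section{Introduction}

This paper describes what happens after blow-up to the radially symmetric, non-negative solutions of the quasilinear Hardy-H\'enon equation
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad x\in\real^N,
\end{equation}
in the range
\begin{equation}\label{range}
N\geq3,\qquad p>m>1,\qquad \sigma>-2.
\end{equation}
Two opposite behaviors are known to occur at a blow-up time $T$.

$\bullet$ Blow-up is \emph{complete} if the minimal continuation is identically infinite for $t>T$.

$\bullet$ The solution is \emph{peaking} if it can be continued by a solution which is bounded at every time $t>T$, the two pieces having the same limit as $t\to T$ at every $x\neq0$.

For $\sigma=0$, Galaktionov and V\'azquez \cite{GV97} proved that radial blow-up is complete up to the Sobolev exponent, which for Eq. \eqref{eq1} reads
$$
p_S(\sigma)=\frac{m(N+2\sigma+2)}{N-2}.
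$$
Above it, they found self-similar peaking solutions by extending the method of Lepin \cite{L90}. Iagar, S\'anchez and Sarri\'on-Pedralva \cite{ISS} have recently obtained such solutions for general $\sigma$; see \cite{IMS} for $m=1$. Above the Joseph-Lundgren exponent, the method requires a linearized equation to have a solution with three zeros. This condition fails in large regions of the parameters, which may include a bounded gap in $p$, and no self-similar peaking solution is expected there \cite{ISS}.

To our knowledge, all the peaking solutions in the literature on $m>1$ are exactly self-similar. Two basic questions have therefore remained open, even for $\sigma=0$. For which exponents are there peaking solutions, self-similar or not? And is peaking the only alternative to complete blow-up? In principle, a continuation could stay singular for some time, or have infinitely many singular times.

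Much more is known for $m=1$ and $\sigma=0$. Subcritical blow-up is complete \cite{BC}. The threshold solutions introduced in \cite{NST} blow up in the supercritical range \cite{GV97,M05,CDZ}. Immediate regularization was proved by Fila, Matano and Pol\'a\v{c}ik \cite{FMP} below the Joseph-Lundgren exponent, and by Matano and Merle \cite{MM09} after blow-up of type I. The dependence on the amplitude of the data is analyzed in \cite{MM11}. Blow-up of type II was discovered by Herrero and Vel\'azquez \cite{HV}, and constructed in the presence of a weight by Mukai and Seki \cite{MS}. Much of this theory rests on the Giga-Kohn energy or on the heat semigroup, and neither is available for $m>1$.

We answer both questions for radial solutions of Eq. \eqref{eq1}.

\section{Main results}

We set
$$
\alpha=\frac{\sigma+2}{\sigma(m-1)+2(p-1)},\qquad \beta=\frac{p-m}{\sigma(m-1)+2(p-1)},\qquad a=\frac{\alpha}{\beta}=\frac{\sigma+2}{p-m},
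$$
and $\Lambda=ma(N-2-ma)$. For $p>p_S(\sigma)$ there is a singular stationary solution
$$
U_s(x)=\Lambda^{1/(p-m)}|x|^{-a},
$$
and the numbers
$$
A=2\beta(N-2-2ma),\qquad B=4\beta^2(\sigma+2)(N-2-ma)
$$
are positive. In this range, the Joseph-Lundgren condition $p\geq p_{JL}(\sigma)$ means $A^2\geq4B$. When it holds, we put
$$
\gamma=\frac{A-\sqrt{A^2-4B}}{2}.
$$
The three-zero condition of \cite[Section 7]{ISS} is then $\gamma>4$.

We call $u_0\geq0$ \emph{admissible} if it is radial, compactly supported and not identically zero, and $u_0^m$ is Lipschitz. Let $u_n$ be the global solution to
\begin{equation}\label{trunc}
\partial_tu_n=\Delta u_n^m+|x|^\sigma\min\{u_n,n\}^p\,\mathbf 1_{\{|x|<n\}},\qquad u_n(\cdot,0)=u_0.
\end{equation}
The increasing limit $u=\lim u_n$, with values in $[0,\infty]$, is the \emph{proper solution}. It is the minimal continuation of the bounded solution \cite{GV97}. Its complete blow-up time is
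$$
T_c=\inf\{t>0:\ u(\cdot,t)\equiv\infty\}\in(0,\infty].
$$
A time $t\in[0,T_c)$ is \emph{regular} if $u$ is bounded on $\real^N\times J$ for some neighborhood $J$ of $t$ in $[0,\infty)$. Otherwise it is \emph{singular}. The blow-up time $T$ is the first singular time if there is one, and $T=T_c$ if not.

Our first result states that complete blow-up and isolated peaks are the only possibilities.

\begin{theorem}\label{th.dich}
Assume \eqref{range} and $p>p_S(\sigma)$, and let $u_0$ be admissible. Then $u$ is finite and continuous for $x\neq0$ and $t<T_c$, and there are only finitely many singular times.

More precisely, there is $t_0\in(0,T)$ such that $u(t_0)-U_s$ has a finite number $Z$ of zeros in $|x|>0$, all simple. For any such $t_0$, the number of singular times is at most $Z/2$. If $p\geq p_{JL}(\sigma)$, then at each singular time $u\leq U_s$ near the origin.
\end{theorem}

No assumption is made on the blow-up rate or on the monotonicity of the solution. The second result determines when peaks occur.

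\begin{theorem}\label{th.range}
Assume \eqref{range} and let $u_0$ be admissible.

(a) If $p<p_S(\sigma)$, or if $p=p_S(\sigma)$ and $u_0(0)>0$, there are no singular times. Thus blow-up, if it occurs, is complete.

(b) If $p>p_S(\sigma)$, there is $\mu^*\in(0,\infty)$ such that the proper solution with initial condition $\mu u_0$ satisfies:

$\bullet$ $T=\infty$ and $\|u(t)\|_\infty=O(t^{-\alpha})$, if $\mu<\mu^*$;

$\bullet$ $T<T_c=\infty$, if $\mu=\mu^*$;

$\bullet$ $T_c<\infty$, if $\mu>\mu^*$. Moreover, $T=T_c$ for all but countably many such $\mu$.
\end{theorem}

By Theorem \ref{th.dich}, the solution with $\mu=\mu^*$ has a last singular time. Restarting it shortly before that time, we obtain the following consequence.

\begin{corollary}\label{cor.main}
Eq. \eqref{eq1} has compactly supported radial peaking solutions for all $N\geq3$, $m>1$, $\sigma>-2$ and $p>p_S(\sigma)$.
\end{corollary}

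Our last result exhibits a peaking mechanism which needs no self-similar profile. Let $U_b$ denote the regular radial stationary solution with $U_b(0)=b$.

\begin{theorem}\label{th.II}
Assume \eqref{range} and $p>p_{JL}(\sigma)$, and let $\ell>\gamma/2$ be an integer. There are a positive radial solution $u$ blowing up at a time $T$ and constants $c,c'>0$ such that, as $t\nearrow T$,
$$
\|u(t)\|_\infty\sim b(t):=c\,(T-t)^{-2\alpha\ell/\gamma},\qquad \frac{u(b(t)^{-1/a}x,t)}{b(t)}\to U_1(x)
$$
locally uniformly, and
$$
\frac{u(x,T)}{U_s(x)}=1-(-1)^\ell(c'+o(1))|x|^{(2\ell-\gamma)/(2\beta)}\qquad\text{as }x\to0.
$$
If $\ell$ is even, then $u$ is a peaking solution.
\end{theorem}

This blow-up is of type II, that is, faster than $(T-t)^{-\alpha}$. The value $\ell=2$ is allowed exactly when $\gamma<4$. Hence the simplest peak of type II appears just where the construction of self-similar peaks stops, in particular in the gap found in \cite{ISS}.

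\medskip

\noindent\textbf{Remark.} All our results concern radial solutions. Theorem \ref{th.range} leaves out data vanishing at the origin when $p=p_S(\sigma)$. At $p=p_{JL}(\sigma)$ we obtain peaking solutions, but not their rates. We do not address the non-existence of self-similar profiles.

\medskip

Comparison with steep stationary solutions is a classical tool \cite{S4,GV97}, and the proof of Theorem \ref{th.range}(a) follows the strategy of \cite{GV97}. Counting oscillations at the origin by intersection numbers is also known, see \cite{CP,MM04}. The main new ingredient is the sliding argument in Lemma \ref{lem.slide}. It applies to the truncated problems, and therefore gives a scale-invariant bound which survives the singular times. For Theorem \ref{th.II}, we combine the matching picture of \cite{HV} with an approximation scheme in the spirit of Caffarelli \cite{Ca}.

\medskip

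\noindent\textbf{Structure of the paper.} Section \ref{sec.prep} collects the notation and the standard tools, and Section \ref{sec.est} contains the main estimates. Theorems \ref{th.dich} and \ref{th.range} are proved in Sections \ref{sec.dich} and \ref{sec.range}. The local analysis near $U_s$ is carried out in Section \ref{sec.lin} and used in Section \ref{sec.II} to prove Theorem \ref{th.II}.

\section{Some preparatory results}\label{sec.prep}

\subsection{Changes of variables}

Let $r=|x|$ and $q=p/m$. Eq. \eqref{eq1} is invariant under the scaling $u\mapsto\lambda^au(\lambda x,\lambda^{1/\beta}t)$. With $\rho=\ln r$, the function $z=(r^au)^m$ solves
\begin{equation}\label{eq.z}
r^{1/\beta}\partial_tz^{1/m}=z_{\rho\rho}+(N-2-2ma)z_\rho+z^q-\Lambda z.
\end{equation}
For $p>p_S(\sigma)$ we introduce
$$
y=\frac{2\beta\, r^{1/(2\beta)}}{\sqrt{m\Lambda^{(m-1)/(p-m)}}},\qquad g=\Big(\frac{u}{U_s}\Big)^m,\qquad h=1-g,\qquad \Delta_D=\partial_y^2+\frac{D-1}{y}\partial_y.
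$$
Then \eqref{eq.z} becomes
\begin{equation}\label{eq.g}
k\,g_t=\Delta_{A+2}\,g+\frac{F(g)}{y^2},\qquad k=g^{1/m-1},\qquad F(g)=4\beta^2\Lambda(g^q-g),
\end{equation}
and $F'(1)=B$. The scaling now reads $g\mapsto g(Ry,R^2t)$, and $U_s$ is a multiple of $y^{-2\alpha}$. The constants in $(0,1]$ are supersolutions of \eqref{eq.g}.

For $p\geq p_{JL}(\sigma)$, the function $\phi=y^\gamma h$ solves
\begin{equation}\label{eq.phi}
k\,\phi_t=\Delta_d\phi-y^{\gamma-2}Q(h),\qquad d=2+\sqrt{A^2-4B},
\end{equation}
where $Q(h)=F(1-h)+Bh$. By convexity $Q\geq0$, and $Q(h)\leq C_Qh^2$ for $|h|\leq1$.

\subsection{Stationary solutions}

We have $U_b(r)=bU_1(b^{1/a}r)$, and $U_1$ decreases as long as it is positive. The following facts are classical, and follow from the phase plane of \eqref{eq.z}; see \cite{W93,GV97}.

$\bullet$ If $p<p_S(\sigma)$, then $U_1^m$ vanishes at a finite radius, with negative slope.

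$\bullet$ If $p=p_S(\sigma)$, then $U_1^m=(1+cr^{\sigma+2})^{-(N-2)/(\sigma+2)}$ for some $c>0$.

$\bullet$ If $p>p_S(\sigma)$, then $U_b>0$, and $U_b\to U_s$ in $C^1_{\rm loc}(0,\infty)$ as $b\to\infty$.

$\bullet$ If $p>p_{JL}(\sigma)$, the $U_b$ correspond to $g=G_\lambda(y)=G(y/\lambda)$, with $b$ proportional to $\lambda^{-2\alpha}$. Here $G$ increases from $0$ to $1$, and $y^\gamma(1-G(y))\to1$ as $y\to\infty$.

\begin{lemma}\label{lem.stat}
Let $p>p_S(\sigma)$. A bounded, non-negative stationary solution of \eqref{eq.g} on $(0,\infty)$ either vanishes identically or tends to $1$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Since $A>0$, the energy $\frac12(yg_y)^2+\int_0^gF$ strictly decreases along non-constant solutions. Hence $g$ tends to one of the equilibria $0$ and $1$ at each end. The energy is $0$ at the first one and negative at the second, so a non-constant solution goes from $0$ to $1$.
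\end{proof}

\subsection{Standard properties}

We use the following standard properties of bounded weak solutions of \eqref{eq1} and \eqref{trunc}.

\smallskip

(P1) Solutions are unique, obey the comparison principle, and depend continuously on the data. Bounded, compactly supported data give a bounded, compactly supported solution for a time depending only on their size and support. See \cite{Su02,V07}, and \cite{IL} for $\sigma<0$.

\smallskip

(P2) Locally bounded families of solutions are locally equicontinuous, up to the final time \cite{DB}. This includes $x=0$, since $|x|^\sigma\in L^s_{\rm loc}$ for some $s>N/2$. Solutions are smooth where $u>0$ and $x\neq0$, and the strong maximum principle holds where they are positive.

\smallskip

(P3) Let $w$ be the difference of two radial solutions in $[r_1,r_2]\times[t_1,t_2]$, one of them positive at the origin if $r_1=0$. Then each component of $\{w>0\}$ or $\{w<0\}$ meets the parabolic boundary, which does not include the axis $r=0$. In particular, the number of sign changes of $w(\cdot,t)$ does not increase if $w\neq0$ on the lateral boundary \cite{Ga}. If moreover both solutions are positive and $r_1>0$, then the zeros of $w(\cdot,t)$ are finite in number and simple, except for a discrete set of times in $(t_1,t_2]$ \cite{An}.

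\smallskip

(P4) Solutions are supersolutions of the porous medium equation, so they can be compared with Barenblatt solutions. Furthermore, there is $C$ with the following property \cite{V07}: if $u\geq M$ on $\partial B_R\times[t_1,t_2]$ and $t_2-t_1\geq CR^2M^{1-m}$, then $u(t_2)\geq M/2$ in $B_R$.

\section{The main estimates}\label{sec.est}

In this section $p>m$ is arbitrary and $u_0$ is admissible. We begin with a criterion for complete blow-up.

\begin{lemma}\label{lem.compl}
There is $K_0$ with the following property. Assume that $|x|^\sigma\geq\omega$ and $u_n(t_0)\geq M$ on a ball of radius $R$, for some $n$. If $\omega M^{p-m}R^2\geq K_0$, then $T_c\leq t_0+R^2M^{1-m}/(m-1)$.
\end{lemma}

\begin{proof}
Let $x_0$ be the center of the ball and $\chi=(1-|x-x_0|^2/R^2)_+^2$. Near the boundary of the ball, $R^2\Delta\chi\geq1$. Hence $\chi^{1/m}\leq R^2\Delta\chi+K_0\chi^q$ everywhere, if $K_0$ is large.

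Let $Y'=R^{-2}Y^m$ with $Y(t_0)=M$. This function blows up at the time $t_1$ given in the statement. On each compact subinterval of $[t_0,t_1)$, the function $Y(t)\chi^{1/m}$ is a subsolution of \eqref{trunc} for all large indices. Hence $u\geq Y\chi^{1/m}$ on $[t_0,t_1)$. Comparison with Barenblatt solutions of arbitrarily large mass gives $u\equiv\infty$ for $t>t_1$.
\end{proof}

The next lemma shows that a single large value is enough.

\begin{lemma}\label{lem.slide}
There are constants $K$ and $C$ with the following property. If $M\geq Kr_0^{-a}$ and $u(r_0,t_0)>M$, then $T_c\leq t_0+Cr_0^{-\sigma}M^{1-p}$. They depend on $u_0$ only through upper bounds for its support and for the Lipschitz constant of $u_0^m$.
\end{lemma}

\begin{proof}
Fix $n\geq\max\{M,4r_0\}$ such that $u_n(r_0,t_0)>M$.

\step{Step 1. Stationary solutions on thin shells.} For $\varrho\in[r_0/2,2r_0]$, let $V_\varrho$ be the stationary solution with $V_\varrho(\varrho)=M$ and $V_\varrho'(\varrho)=0$. We consider it on its interval of positivity $I_\varrho$. Put
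$$
\varepsilon=(\varrho^{\sigma+2}M^{p-m})^{-1/2}\leq CK^{-(p-m)/2},\qquad r=\varrho(1+\varepsilon s).
$$
As $\varepsilon\to0$, the function $(V_\varrho/M)^m$ of $s$ converges in $C^1$ to the solution of $W''+W^q=0$, $W(0)=1$, $W'(0)=0$. Thus, for $K$ large, $I_\varrho$ has length $O(\varepsilon\varrho)$, the only critical point of $V_\varrho$ is its maximum $M$, and
$$
|(V_\varrho^m)'|\geq cM^m/(\varepsilon\varrho)\qquad\text{where }V_\varrho\leq M/2.
$$
In particular, $V_\varrho$ solves the equation in \eqref{trunc}.

If $I_\varrho$ meets the support of $u_0$, then $r_0$ is bounded above. For $K$ large we then have $M/2>\|u_0\|_\infty$, and the slope above exceeds the Lipschitz constant of $u_0^m$. So, in all cases, $\{u_0<V_\varrho\}$ is an interval. Moreover, $u_n\geq0=V_\varrho$ at the ends of $I_\varrho$.

It follows that $w=u_n(t_0)-V_\varrho$ cannot be positive between two points where it is negative. Indeed, by (P3), both negative points would be joined to the initial interval inside $\{u_n<V_\varrho\}$. They would then enclose a component of $\{u_n>V_\varrho\}$ which does not meet the parabolic boundary.

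\step{Step 2. Sliding.} Since $u_n(r_0,t_0)>M\geq V_\varrho$, the set $\{u_n(t_0)<V_\varrho\}$ lies entirely on one side of $r_0$. Consider the values of $\varrho$ for which it is non-empty and lies to the left, and those for which it is non-empty and lies to the right. These two sets are open and disjoint. The first does not contain $2r_0$, and the second does not contain $r_0/2$. By connectedness they do not cover $[r_0/2,2r_0]$.

Hence $u_n(t_0)\geq V_\varrho$ in $I_\varrho$ for some $\varrho$. By comparison, $u_n(\varrho,t)\geq M$ for all $t\geq t_0$.

\step{Step 3. Spreading.} Use the variables $s$ and $\tau=\varrho^\sigma M^{p-1}(t-t_0)$, and the pressure $\frac{m}{m-1}(u_n/M)^{m-1}$. Let $c>0$ be small. In the region $s>0$, $0\leq\tau\leq1/(2c^2)$, the function $\pi=2c(c\tau-s)_+\leq1$ is the pressure of a subsolution of the porous medium equation. Indeed, where $\pi>0$,
$$
\pi_\tau=2c^2\leq4c^2-2c(m-1)(N-1)\varepsilon\leq\pi_s^2+(m-1)\pi\,\frac{(N-1)\varepsilon}{1+\varepsilon s}\,\pi_s,
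$$
provided $\varepsilon$ is small compared with $c$.

At the final time we obtain $u_n\geq c_mM$ for $0\leq s\leq1/(4c)$, where $c_m$ depends only on $m$. This shell contains a ball of radius $R=\varepsilon\varrho/(8c)$, on which $|x|^\sigma\geq\varrho^\sigma/2$. Choose $c$ such that $c_m^{p-m}/(128c^2)\geq K_0$, and then $K$ large. Lemma \ref{lem.compl} completes the proof.
\end{proof}

\begin{corollary}\label{cor.bound}
Let $t_1<T_c$. On $[0,t_1]$, the supports of all the $u_n$ lie in a fixed ball, and $u\leq K_1r^{-a}$ for some $K_1$. Moreover, $u_n\to u$ locally uniformly in $x\neq0$, and $u$ is a continuous solution there. If $T_c=\infty$, then $u\leq Kr^{-a}$ for all times.
\end{corollary}

\begin{proof}
Lemma \ref{lem.slide} gives
$$
u(r,t)\leq Kr^{-a}+C\,\big(r^\sigma(T_c-t)\big)^{-1/(p-1)},
$$
without the second term if $T_c=\infty$. Let $t\leq t_1$. Since $a>\sigma/(p-1)$, we get $u\leq Cr^{-a}$ for $r\leq1$, and $r^\sigma u^{p-1}\leq C$ for $r\geq1$.

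Thus $\partial_tu_n\leq\Delta u_n^m+Cu_n$ in $r>1$, with bounded boundary values. After a change of time, $e^{-Ct}u_n$ is a subsolution of the porous medium equation there. Comparison with a travelling wave bounds $u_n$ and its support. The remaining claims follow from (P2).
\end{proof}

Finally, singularities can be detected at the origin itself.

\begin{lemma}\label{lem.origin}
Let $t_0<s<t_1<T_c$, where $t_0$ is regular and $s$ is singular. Then $\max_{[t_0,t_1]}u_n(0,\cdot)\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $s'\in(s,t_1)$ and let $M$ be large. For all large $n$, there is a first time $\tau_n\in(t_0,s')$ at which $\|u_n(\tau_n)\|_\infty=M$. Since $t_0$ is regular, $\tau_n-t_0$ is bounded below independently of $n$ and $M$. The function
$$
\tilde u(x,t)=M^{-1}u_n(M^{-1/a}x,\tau_n+M^{-1/\alpha}t)
$$
solves \eqref{eq1} and is at most $1$ for $t\in[-1,0]$. By Corollary \ref{cor.bound}, $\tilde u(\cdot,0)$ equals $1$ at a point of a fixed ball. By (P2), it is at least $1/2$ in a neighborhood of fixed size. Comparison with a Barenblatt solution gives $\tilde u(0,C)\geq c$, with $c$ and $C$ independent of $M$ and $n$. Thus $u_n(0,\cdot)\geq cM$ at some time before $t_1$.
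\end{proof}

\section{Proof of Theorem \ref{th.dich}}\label{sec.dich}

Let $p>p_S(\sigma)$. We first show that a solution lying below $U_s$ near the origin becomes bounded, and that no solution can stay above $U_s$ there. For related global barriers when $\sigma<0$, see \cite{BM}.

\begin{lemma}\label{lem.below}
There is $\Theta>0$ with the following property. Let $w$ be a bounded radial subsolution of \eqref{eq1} in $\{y\leq R\}\times[t_1,t_2]$, where $t_2-t_1\geq\Theta R^2$. Assume that $g=(w/U_s)^m$ satisfies $g\leq1$, and $g(R,\cdot)\leq1-c$ for some $c\in(0,1/2]$. Then $w(t_2)\leq C_cR^{-2\alpha}$ in $\{y\leq R\}$, where $C_c$ does not depend on $w$ or $R$.
\end{lemma}

\begin{proof}
We may assume that $R=1$, $t_1=0$ and $t_2=\Theta$.

\step{Step 1. Detaching from $U_s$.} Fix $0<\nu<\min\{A,2\}$. Choose $c'\in(0,\nu(A-\nu)]$ such that $F(g)\leq-c'(1-g)$ on $[1/2,1]$. Let $t_3=3/c'$ and
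$$
\bar g=1-c+\zeta(t)y^{-\nu},\qquad \zeta(t)=c(1-t/t_3),\qquad 0\leq t\leq t_3.
$$
Where $\bar g\leq1$ and $y\leq1$, we have $k\leq2$ and
$$
\Delta_{A+2}\bar g+\frac{F(\bar g)}{y^2}\leq-\nu(A-\nu)\zeta y^{-\nu-2}-c'\,\frac{c-\zeta y^{-\nu}}{y^2}\leq-\frac{c'c}{y^2}<k\,\bar g_t.
$$
Since $\bar g(\cdot,0)\geq1$, we obtain $g\leq1-c$ at time $t_3$, and hence at all later times. We take $\Theta=t_3+2$.

\step{Step 2. Boundedness.} For $t\geq t_3$ we now have $w_t\leq\Delta w^m+\Lambda'r^{-2}w^m$, with $\Lambda'<\Lambda$. Choose $a'<a$ so close to $a$ that $ma'(N-2-ma')>\Lambda'$ and $\epsilon:=(a-a')(p-m)<1$.

For $C_1$ large, $C_1(t-t_3)^{-1/(m-1)}r^{-a'}$ is a supersolution of this inequality in our ball, and it dominates the boundary values. Hence $w\leq Cr^{-a'}$ for $t\geq t_3+1$, and then $w_t\leq\Delta w^m+Cr^{\epsilon-2}w^m$.

For $r_1$ small, the function $\chi=2-(r/r_1)^\epsilon$ satisfies $\Delta\chi+Cr^{\epsilon-2}\chi\leq-1$ in $B_{r_1}$. Therefore $C_2(t-t_3-1)^{-1/(m-1)}\chi^{1/m}$ is a supersolution in $B_{r_1}$ and dominates the boundary values, if $C_2$ is large. This bounds $w(\Theta)$.
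\end{proof}

\begin{lemma}\label{lem.above}
Eq. \eqref{eq.g} has no bounded solution in $(0,R]\times[t_1,t_2]$, $t_1<t_2$, with $g\geq1$ and $g(R,\cdot)>1$.
\end{lemma}

\begin{proof}
Choose $\gamma_0\in(0,A/2)$ with $\gamma_0(A-\gamma_0)\leq B$, and let $d_0=2+A-2\gamma_0>2$. Since $F(g)\geq B(g-1)$, the function $\varphi=y^{\gamma_0}(g-1)\geq0$ satisfies $k\varphi_t\geq\Delta_{d_0}\varphi$, where $0<k\leq1$.

Let $\psi$ be the bounded solution of $\psi_t=\Delta_{d_0}\psi$ with zero initial value and constant boundary value $\min\varphi(R,\cdot)>0$. As $\psi_t\geq0$, we have $k\psi_t\leq\Delta_{d_0}\psi$. The maximum principle gives $\varphi\geq\psi-\varepsilon y^{2-d_0}$ for every $\varepsilon>0$, so $\varphi\geq\psi$. But $\psi(0,t_2)>0$, while $\varphi\to0$ as $y\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.dich}]
The first assertion is contained in Corollary \ref{cor.bound}. For $t<T$, the zeros of $u-U_s$ lie in a compact subset of $\{u>0,\ r>0\}$, locally uniformly in time. Hence (P3) provides a time $t_0$ as in the statement.

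\step{Step 1. Intersection numbers.} Fix $t_1\in(t_0,T_c)$. For large $b$, the function $u(t_0)-U_b$ has exactly $Z$ sign changes. Indeed, $U_b\to U_s$ in $C^1_{\rm loc}(0,\infty)$, and $U_b>\|u(t_0)\|_\infty$ on a fixed small ball.

For large $n$ we have $u_n(t_0)=u(t_0)$, and $U_b$ solves the equation in \eqref{trunc} in a ball containing the supports. By (P3), the number $Z_{n,b}(t)$ of sign changes of $u_n(t)-U_b$ is non-increasing on $[t_0,t_1]$, and at most $Z$. We let $n\to\infty$ and then $b\to\infty$. It follows that $h(\cdot,t)$ has at most $Z$ sign changes, for every $t\in[t_0,T_c)$.

\step{Step 2. Regular times are dense.} Let $I\subset(t_0,T_c)$ be an open interval. Choose $t_*\in I$ at which the number $j$ of sign changes of $h(\cdot,t)$ is maximal in $I$. Choose $y_0<\dots<y_j$ at which $h(\cdot,t_*)$ is non-zero and has alternating signs. These signs persist on a compact interval $J\subset I$ around $t_*$. By the maximality of $j$, the function $h$ never takes the sign opposite to that of $h(y_0,t_*)$ in $(0,y_0]\times J$.

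The function $g$ is bounded by Corollary \ref{cor.bound}, so Lemma \ref{lem.above} excludes $h(y_0,t_*)<0$. Hence $h\geq0$ in $(0,y_0]\times J$, and $h>0$ there by the strong maximum principle.

Take $R\leq y_0$ with $\Theta R^2<|J|/2$. Since $u_n\leq u$, Lemma \ref{lem.below} applies to all the $u_n$ with the same constant $c$. It bounds $u$ on the second half of $J$. Thus $I$ contains regular times.

\step{Step 3. Counting the singular times.} Let $s_1<\dots<s_j$ be singular times. By Step 2, there are regular times $\tau_i$ with
$$
t_0=\tau_0<s_1<\tau_1<\dots<s_j<\tau_j.
$$
Take $b$ large, with $b>u(0,\tau_i)$ for all $i$. By Lemma \ref{lem.origin}, for large $n$ the function $u_n(0,t)-b$ changes sign at least $2j$ times in $[\tau_0,\tau_j]$.

Now $u_n<U_b$ for large $r$. Therefore $Z_{n,b}(t)$ is odd when $u_n(0,t)>b$, and even when $u_n(0,t)<b$. Being non-increasing, it drops at each of these changes. Hence $2j\leq Z$.

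\step{Step 4. The range $p\geq p_{JL}(\sigma)$.} Let $s$ be singular, and assume that $g(\cdot,s)>1$ at points arbitrarily close to $0$. By Step 1, there is $R$ such that $g(\cdot,s)\geq1$ in $(0,R]$ and $g(R,s)>1$. The last inequality persists on some interval $[s,s+\tau]$.

By \eqref{eq.phi}, the function $1-\varepsilon y^{-\gamma}$ is a subsolution of \eqref{eq.g} where it is positive. Comparison on $[\varepsilon^{1/\gamma},R]$ and the limit $\varepsilon\to0$ give $g\geq1$ in $(0,R]\times[s,s+\tau]$. This contradicts Lemma \ref{lem.above}.
\end{proof}

\section{Proof of Theorem \ref{th.range}}\label{sec.range}

\begin{proof}[Proof of Theorem \ref{th.range}(a)]
Assume that $s$ is a singular time, and fix $s<t_1<t_2<T_c$. We compare $u_n$ with $U_b$ in a ball $B^*$, for large $b$ and then large $n$.

If $p<p_S(\sigma)$, let $B^*$ be the ball where $U_b>0$. If $p=p_S(\sigma)$, let $B^*$ be a fixed ball centered at the origin, on whose closure $u_0>0$. In this case $u_n$ is bounded below on $B^*\times[0,t_2]$ by (P4), and $U_b\to0$ on $\partial B^*$. In both cases, $u_n\geq U_b$ on $\partial B^*\times[0,t_2]$.

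At the points of $B^*$ where $U_b=u_0$, the slope of $U_b^m$ tends to $-\infty$ as $b\to\infty$. Hence $\{r:u_0<U_b\}$ is an interval containing $r=0$. By (P3), $u_n(t)-U_b$ cannot be positive at the origin and negative elsewhere in $B^*$. By Lemma \ref{lem.origin}, it is positive at the origin at some time before $t_1$. Therefore $u\geq U_b$ in $B^*\times[t_1,t_2]$, for all large $b$.

Let $c_1=\max r^aU_1(r)$, which is attained. Varying $b$ and using Corollary \ref{cor.bound}, we find
$$
c_1\leq r^au\leq K_1\qquad\text{for small $r$ and }t\in[t_1,t_2].
$$
We rescale around the origin at an interior time and pass to the limit. This gives a solution on $\{r>0\}\times\real$ with the same bounds. After further rescalings, time translations and another limit, we may assume that its $r^au$ attains its infimum $c_*\geq c_1$. At that point, \eqref{eq.z} gives $c_*^{p-m}\leq\Lambda$.

At the maximum point of $r^aU_1$, the same equation gives $c_1^{p-m}\geq\Lambda$. This inequality is strict, since otherwise $r^aU_1$ would be constant by uniqueness for the ordinary differential equation. We have reached a contradiction.
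\end{proof}

Part (b) relies on the decay of global solutions.

\begin{proposition}\label{prop.decay}
Let $p>p_S(\sigma)$ and let $u_0$ be admissible. If $T=\infty$, then $g(\cdot,t)\leq1/2$ for all large $t$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor.bound}, $g$ is bounded on $(0,\infty)^2$. Let
$$
y_+(t)=\sup\{y:\ g(y,t)\geq1/2\},
$$
with $y_+=0$ if the set is empty. We write $d\mathfrak m=y^{A+1}dy\,dt$.

\step{Step 1. Large scales.} The energy
$$
E(t)=\int_{\real^N}\Big(\frac12|\nabla u^m|^2-\frac{m}{p+m}|x|^\sigma u^{p+m}\Big)dx
$$
satisfies $E'\leq-m\int u^{m-1}u_t^2$. We recall why $E\geq0$ for a global solution \cite{LS}. The quantity $I=\frac1{m+1}\int u^{m+1}$ obeys
$$
I'\geq-(q+1)E,\qquad m(I')^2\leq-(m+1)IE'.
$$
If $E$ became negative, we would get $I'\geq cI^{(p+m)/(m+1)}$, and $I$ would blow up. So the total dissipation is finite. In our variables this means $\iint k\,g_t^2\,d\mathfrak m<\infty$.

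Assume that $y_j=y_+(t_j)\to\infty$, and let $g_j(y,t)=g(y_jy,t_j+y_j^2t)$. Outside the support of $u_0$, the solution can be extended by zero to negative times. Hence the $g_j$ are locally equicontinuous in $y>0$, $t\geq0$. Their dissipation is $O(y_j^{-A})$. So a subsequence converges to a bounded stationary solution which equals $1/2$ at $y=1$ and is at most $1/2$ for $y\geq1$. This contradicts Lemma \ref{lem.stat}. Hence $y_+$ is bounded.

\step{Step 2. Reduction to a Liouville property.} We claim that there is $\Theta'$ such that
$$
y_+\leq R\ \text{ on }[t_1,\infty)\quad\Longrightarrow\quad y_+\leq R/2\ \text{ on }[t_1+\Theta'R^2,\infty).
$$
Iterating this gives $y_+=0$ after a finite time, which proves the proposition.

If the claim fails, there are rescalings $g_j$ of $g$, defined for $t\geq-j$, such that $g_j\leq1/2$ for $y\geq1$ and $g_j(\cdot,0)=1/2$ somewhere in $[1/2,1]$. A subsequence converges to a bounded solution $\bar g\not\equiv0$ on $(0,\infty)\times\real$, with $\bar g\leq1/2$ for $y\geq1$. We show that this is impossible.

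\step{Step 3. Decay of $\bar g$.} Let $c=\limsup_{y\to\infty}\sup_t\bar g$. If $c>0$, a limit of rescalings and time translates of $\bar g$ attains an interior maximum $c\leq1/2$. This is impossible because $F(c)<0$. Thus $c=0$.

Suppose now that $\bar g-\frac12y^{-A}$ has a positive supremum over $y\geq1$. For a limit of time translates, it is attained at a point with $y>1$. There $\Delta_{A+2}\,y^{-A}=0$ and $F(\bar g)<0$, which again contradicts \eqref{eq.g}. Therefore
\begin{equation}\label{fast}
\bar g\leq C\min\{1,y^{-A}\}.
\end{equation}

\step{Step 4. Local energy.} We multiply the equation for $g_j$ by $g_j\chi^2$ and by $\chi^2\partial_tg_j$, where $\chi$ is a cut-off function. Since $g_j$ comes from a bounded solution of \eqref{eq1}, $\chi$ need not vanish at $y=0$. Dropping the index, we obtain the usual energy inequalities
\begin{align*}
\iint\chi^2g_y^2\,d\mathfrak m&\leq C\iint\big(g^2\chi_y^2+g^2\chi^2y^{-2}+g^{1+1/m}|\chi\chi_t|\big)d\mathfrak m,\\
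\iint\chi^2k\,g_t^2\,d\mathfrak m&\leq C\iint\big(g^{1-1/m}g_y^2\chi_y^2+(g_y^2+g^2y^{-2})|\chi\chi_t|\big)d\mathfrak m.
\end{align*}
Let $S_i=\{y\leq iR,\ |t|\leq i\tau\}$. Combining the two inequalities gives
$$
\iint_{S_1}k\,g_t^2\,d\mathfrak m\leq C\Big(\frac1\tau+\frac1{R^2}\sup_{S_2\cap\{y\geq R\}}g^{1-1/m}\Big)\iint_{S_4}\Big(\frac{g^2}{y^2}+\frac{g^{1+1/m}}{\tau}\Big)d\mathfrak m.
$$
This passes to the limit $\bar g$. Indeed, $k\,g_t^2$ is a multiple of $|\partial_tg^{(m+1)/(2m)}|^2$, and the right-hand side contains no derivatives.

We choose $\tau=R^{2+A(1-1/m)}$. By \eqref{fast}, the first factor is $O(1/\tau)$, and the last term contributes $O(R^2/\tau)\to0$. Letting $R\to\infty$, we find
\begin{equation}\label{diss}
\iint k\,\bar g_t^2\,d\mathfrak m\leq C\liminf_{\tau\to\infty}\frac1\tau\int_{-4\tau}^{4\tau}\int_0^\infty\bar g^2y^{A-1}\,dy\,dt.
\end{equation}
The right-hand side is finite by \eqref{fast}. So all the limits of $\bar g$ as $t\to\pm\infty$ are stationary, and they vanish by Lemma \ref{lem.stat}. By dominated convergence, the right-hand side of \eqref{diss} is then zero. Hence $\bar g$ is stationary, and Lemma \ref{lem.stat} gives $\bar g\equiv0$, a contradiction.
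\end{proof}

\begin{proof}[Proof of Theorem \ref{th.range}(b)]
We indicate the dependence on $\mu$ explicitly. The set $\mathcal G=\{\mu>0:T(\mu)=\infty\}$ is an interval by comparison, and it is bounded by Lemma \ref{lem.compl}.

If $g\leq3/4$ at a regular time, this inequality persists. Lemma \ref{lem.below} then shows that all later times are regular and, taking $R^2$ proportional to $t$, that $\|u(t)\|_\infty=O(t^{-\alpha})$. So $\mathcal G$ contains all small $\mu$. By Proposition \ref{prop.decay} and continuous dependence, $\mathcal G$ is open and the solutions with $\mu\in\mathcal G$ decay as stated. Thus $\mathcal G=(0,\mu^*)$ and $T(\mu^*)<\infty$.

For $\mu<\mu^*$, Corollary \ref{cor.bound} gives $u_n^\mu\leq Kr^{-a}$, with $K$ independent of $\mu$ and $n$. Letting $\mu\to\mu^*$ and then $n\to\infty$, we get $u^{\mu^*}\leq Kr^{-a}$. Hence $T_c(\mu^*)=\infty$.

Finally, let $\mu>\mu_1\geq\mu^*$ and $\theta\in[\mu_1/\mu,1]$. The function $\theta u_n^\mu(x,\theta^{m-1}t)$ is a supersolution of \eqref{trunc} with index at most $\theta n$, and its initial value is at least $\mu_1u_0$. Therefore
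$$
u^{\mu_1}(x,t)\leq\theta\,u^\mu(x,\theta^{m-1}t).
$$
It follows that $u^\mu$ is unbounded near every time in $[(\mu_1/\mu)^{m-1}T(\mu_1),T(\mu_1)]$. By Theorem \ref{th.dich},
$$
T_c(\mu)\leq(\mu_1/\mu)^{m-1}T(\mu_1)<T(\mu_1)<\infty.
$$
In particular, the intervals $(T(\mu),T_c(\mu))$ are pairwise disjoint, and only countably many are non-empty.
\end{proof}

\section{Local analysis near the singular solution}\label{sec.lin}

From now on $p>p_{JL}(\sigma)$, so that $d>2$ in \eqref{eq.phi}. We work for $t\in[-1,0)$ and aim at blow-up at $T=0$. Fix $\nu>0$ and $\epsilon_0\in(0,1/2)$ such that
$$
2\nu<d-2,\qquad C_Q\epsilon_0\leq\nu(d-2-\nu)/2.
$$
By \eqref{eq.phi},
\begin{equation}\label{ineq}
\begin{gathered}
k\phi_t\leq\Delta_d\phi\quad\text{everywhere},\\
k(-\phi)_t\leq\Delta_d(-\phi)+C_Q\epsilon_0y^{-2}(-\phi)\quad\text{where }-\epsilon_0\leq h\leq0.
\end{gathered}
\end{equation}
We use the cylinders and norms
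$$
Q_R=(0,R]\times[-R^2,0),\qquad \|\phi\|_R=\sup_{Q_R}\,(y/R)^\nu|\phi|.
$$

A \emph{caloric} function is a solution of $\psi_t=\Delta_d\psi$ which is bounded near $y=0$. The caloric polynomials are spanned by the polynomials $P_j(y,t)$ of parabolic degree $2j$, normalized by $P_j(0,t)=(-t)^j$. We have $P_j(y,0)=(-1)^jc_jy^{2j}$ with $c_j>0$.

The usual interior estimates hold for any real $d>2$, by the explicit Bessel heat kernel. If $\psi$ is caloric in $Q_R$, then $|\psi|\leq C_\theta\|\psi\|_R$ in $Q_{\theta R}$ for $\theta<1$. Moreover, $\psi$ has a Taylor expansion $\sum a_jP_j$ at $(0,0)$, and for $R'\leq R$,
\begin{equation}\label{taylor}
|a_j|\leq C_jR^{-2j}\|\psi\|_R,\qquad \Big\|\psi-\sum_{i\leq j}a_iP_i\Big\|_{R'}\leq C_j\Big(\frac{R'}{R}\Big)^{2j+2}\|\psi\|_R.
\end{equation}

We call $\phi$ a \emph{stopped solution} if there is $t_1\in[-1,0]$ with the following two properties. For $t\leq t_1$, $t<0$, the function $\phi$ comes from a bounded radial solution of \eqref{eq1} with $h\geq-\epsilon_0$. For $t\geq t_1$, it is continued as a caloric function. The inequalities \eqref{ineq} then remain valid after $t_1$, with $k=1$ and without the restriction $h\geq-\epsilon_0$.

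The first lemma controls the core, where $u$ is far from $U_s$.

\begin{lemma}\label{lem.core}
There are $c,C>0$ with the following property. Let $\phi$ be a stopped solution and $J=[t-2\tau,t]\subset[-1,0)$, with $\tau\geq C\delta^2$. Assume that $|\phi(\delta,\cdot)|\leq\delta^\gamma/2$ on $J$, and let $\mathcal N=\sup_{(0,\delta]\times J}(y/\delta)^\nu|\phi|$. Then, for $y\leq\delta$,
\begin{align*}
\phi(y,t)&\leq\sup_J\phi(\delta,\cdot)+2\mathcal Ne^{-c\tau/\delta^2}(\delta/y)^\nu,\\
-\phi(y,t)&\leq\Big(\sup_J|\phi(\delta,\cdot)|+\mathcal Ne^{-c\tau/\delta^2}\Big)(\delta/y)^\nu.
\end{align*}
\end{lemma}

\begin{proof}
By (P4), $u\geq c\delta^{-2\alpha}$ in $\{y\leq\delta\}$ at the times in $[t-\tau,t]$ that precede $t_1$. Since $k=(U_s/u)^{m-1}$ and $\alpha(m-1)<1$, we get $y^2k\leq C\delta^2$ there. This is also true after $t_1$. So, for $c$ small, both
$$
(\delta/y)^\nu\qquad\text{and}\qquad W(y,s)=e^{-c(s-t+\tau)/\delta^2}(\delta/y)^\nu
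$$
are supersolutions of the two inequalities in \eqref{ineq}. They are infinite at $y=0$. Comparison on $(0,\delta]\times[t-\tau,t]$ gives the result.
\end{proof}

The second lemma shows that the nonlinear error is of higher order, core included.

\begin{lemma}\label{lem.approx}
There are $n_0,\eta,C>0$ with the following property. Let $\phi$ be a stopped solution, $R\leq1$ and $n:=R^{-\gamma}\|\phi\|_R\leq n_0$. Then $\|\phi-\psi\|_{R/2}\leq Cn^\eta\|\phi\|_R$ for some caloric function $\psi$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Define $\lambda$ by $\lambda^{\gamma+\nu}=2n$, so that $|h|\leq\frac12(\lambda/y)^{\gamma+\nu}$ in $Q_1$. Eq. \eqref{eq.g} is thus uniformly parabolic for $y\geq\lambda$.

In $Q_{3/4}\cap\{y\geq2\lambda\}$, interior estimates on cylinders of size $y/4$ give $|\phi_t|\leq Cny^{-\nu-2}$ for $t\leq t_1$. By \eqref{eq.phi}, in this region
$$
|\phi_t-\Delta_d\phi|\leq C|h|\,ny^{-\nu-2}\leq Cn\lambda^\nu y^{-2\nu-2}.
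$$
After $t_1$, the left-hand side vanishes.

Let $\psi$ be caloric in $Q_{3/4}$, with the same parabolic boundary values as $\phi$. Then $|\psi|\leq ny^{-\nu}$, and $|\psi|\leq Cn$ in $Q_{5/8}$. Since $-\Delta_dy^{-2\nu}=2\nu(d-2-2\nu)y^{-2\nu-2}$, comparison gives
$$
|\phi-\psi|\leq Cn\lambda^\nu y^{-2\nu}\qquad\text{in }Q_{3/4}\cap\{y\geq2\lambda\}.
$$
Put $\delta=\sqrt\lambda$. We obtain $y^\nu|\phi-\psi|\leq Cn\delta^\nu$ for $y\geq\delta$, and $|\phi(\delta,t)|\leq Cn$ for $t\geq-3/8$. Lemma \ref{lem.core} with $\tau=1/16$ then gives $y^\nu|\phi|\leq Cn\delta^\nu$ in $Q_{1/2}\cap\{y\leq\delta\}$. The same bound holds there for $\psi$. This proves the lemma with $\eta=\nu/(2\gamma+2\nu)$.
\end{proof}

\begin{lemma}\label{lem.sum}
Let $2\ell<\kappa<2\ell+2$ and $R_i=2^{-i}$. Assume that, for all $i\geq0$, $\|\phi-\psi_i\|_{R_i}\leq eR_i^\kappa$ with $\psi_i$ caloric in $Q_{R_i}$. Then there is a caloric polynomial $P$ of degree at most $2\ell$, with coefficients bounded by $Ce$, such that $\|\phi-\psi_0-P\|_R\leq CeR^\kappa$ for all $R\leq1$.
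\end{lemma}

\begin{proof}
The function $w_i=\psi_{i+1}-\psi_i$ is caloric in $Q_{R_{i+1}}$, with norm at most $CeR_i^\kappa$. Let $T_i$ be its Taylor polynomial of degree $2\ell$. By \eqref{taylor}, the series $P=\sum T_i$ converges and has coefficients bounded by $Ce$. We write
$$
\phi-\psi_0-P=(\phi-\psi_j)+\sum_{i<j}(w_i-T_i)-\sum_{i\geq j}T_i.
$$
By \eqref{taylor} again, its norm in $Q_{R_j}$ is at most
$$
Ce\Big(R_j^\kappa+\sum_{i<j}R_i^\kappa(R_j/R_i)^{2\ell+2}+\sum_{i\geq j}R_i^\kappa(R_j/R_i)^{2\ell}\Big)\leq CeR_j^\kappa.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{th.II}}\label{sec.II}

\step{Step 1. The initial conditions.} The Appell transforms
$$
\Psi_j(y,t)=(1+t/2)^{-d/2}e^{-y^2/(8+4t)}P_j\Big(\frac{y}{1+t/2},\frac{t}{1+t/2}\Big)
$$
are caloric for $t>-2$, and $\Psi_j=P_j+O((y^2+|t|)^{j+1})$. There is $y_0\in(0,1)$ such that $\Psi_\ell\geq c|t|^\ell$ for $y\leq y_0\sqrt{|t|}$ and $-1\leq t<0$.

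For $\bc=(\bc_0,\dots,\bc_{\ell-1})$ with $|\bc|\leq c_*$, put $\Psi^{\bc}=\Psi_\ell+\sum_{j<\ell}\bc_j\Psi_j$. We fix $c_*$ so small that $\Psi^{\bc}(\cdot,-1)>0$ on $[0,y_0]$ and $\|\Psi^{\bc}\|_1\leq\frac32\|\Psi_\ell\|_1$. For small $\epsilon>0$ we prescribe
$$
\phi(y,-1)=\min\big\{\epsilon\Psi^{\bc}(y,-1),\ y^\gamma(1-G_{\lambda_0}(y))\big\},\qquad \lambda_0^\gamma=2\epsilon\sup_{\bc,\,y}|\Psi^{\bc}(y,-1)|.
$$
The minimum equals its first entry for $y\geq C\lambda_0$, and its second entry near $y=0$. The corresponding initial condition for $u$ is positive, bounded and asymptotic to $U_s$ at infinity. For $y\geq1$, Eq. \eqref{eq.g} is uniformly parabolic, so the problem is locally well posed.

By comparison, $g\geq G_{\lambda_0}$, and hence $\phi\leq C\epsilon$. As long as $h\geq-\epsilon_0$, the second inequality in \eqref{ineq} gives $\phi\geq-C\epsilon y^{-\nu/2}$. Both bounds are preserved by caloric continuation. So every stopped solution with these data satisfies
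\begin{equation}\label{glob}
|\phi|\leq C\epsilon(1+y^{-\nu/2}).
\end{equation}
As $\epsilon\to0$, every limit of $\phi/\epsilon$ solves $\psi_t=\Delta_d\psi$ for $y>0$, has initial value $\Psi^{\bc}(\cdot,-1)$, and is $O(1+y^{-\nu/2})$. As $\nu<d-2$, it equals $\Psi^{\bc}$. Thus $\phi/\epsilon-\Psi^{\bc}\to0$ uniformly on compact subsets of $(0,\infty)\times[-1,0]$. By \eqref{glob},
\begin{equation}\label{first}
\|\phi-\epsilon\Psi^{\bc}\|_1=o(\epsilon).
\end{equation}
Here and in Steps 2 and 3, $o(\cdot)$ refers to $\epsilon\to0$ and is uniform in $\bc$, $t_1$ and $R$.

\step{Step 2. Improved bounds.} Let $K_2=2\sup_{R\leq1}R^{-2\ell}\|\Psi_\ell\|_R$. Let $\mathcal U$ be the set of pairs $(\bc,t_1)$, with $|\bc|<c_*$ and $-1\leq t_1<0$, such that:

$\bullet$ the solution is bounded and satisfies $h>-\epsilon_0$ on $[-1,t_1]$;

$\bullet$ the solution stopped at $t_1$ satisfies $\|\phi\|_R<K_2\epsilon R^{2\ell}$ for $\sqrt{|t_1|}\leq R\leq1$.

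By continuous dependence and \eqref{glob}, the set $\mathcal U$ is relatively open. Let $\mathbf a(\bc,t_1)\in\real^\ell$ consist of the Taylor coefficients $a_0,\dots,a_{\ell-1}$ at $(0,0)$ of the stopped function $\phi/\epsilon$. This map is continuous on $\mathcal U$.

Let $(\bc,t_1)\in\mathcal U$ and $\kappa=2\ell+\min\{1,\eta(2\ell-\gamma)\}$. We apply Lemma \ref{lem.sum} with $\psi_0=\epsilon\Psi^{\bc}$. If $R_i\geq\sqrt{|t_1|}$, Lemma \ref{lem.approx} provides $\psi_{i+1}$ with an error at most $C\epsilon^{1+\eta}R_i^\kappa$. Otherwise $\phi$ is caloric in $Q_{R_i}$, and we take $\psi_{i+1}=\phi$. In view of \eqref{first}, there is $P$ with coefficients $o(\epsilon)$ such that
$$
\|\phi-\epsilon\Psi^{\bc}-P\|_R\leq o(\epsilon)R^\kappa,\qquad R\leq1.
$$
The first $\ell$ Taylor coefficients of $\Psi^{\bc}$ are given by $M\bc$, where $M$ is a triangular matrix with unit diagonal. Hence
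\begin{equation}\label{degree}
\mathbf a(\bc,t_1)=M\bc+o(1).
\end{equation}

Assume now that $\mathbf a(\bc,t_1)=0$. Then $\bc=o(1)$, and the terms of degree less than $2\ell$ in $\epsilon\Psi^{\bc}+P$ cancel. So, for some number $\xi=o(1)$,
\begin{equation}\label{improved}
\|\phi-\epsilon\Psi_\ell-\epsilon\xi P_\ell\|_R\leq o(\epsilon)R^\kappa,\qquad R\leq1.
\end{equation}
This improves the second condition in the definition of $\mathcal U$, with $3K_2/4$ in place of $K_2$.

It also gives $\phi\geq c\epsilon|t|^\ell$ on the curve $y=y_0\sqrt{|t|}$. Fix $t_*<0$ and suppose that $t_1\leq t_*$. By comparison,
\begin{equation}\label{inner}
g\leq G_\lambda<1\qquad\text{for }y\leq y_0\sqrt{|t|},\quad t\leq t_1,
\end{equation}
where $\lambda>0$ depends only on $\epsilon$ and $t_*$. Outside this region, \eqref{improved} gives $|h|\leq C\epsilon y^{2\ell-\gamma}$ for $y\leq1$, and \eqref{glob} gives $|h|\leq C\epsilon$ for $y\geq1$. So $h\geq-\epsilon_0/2$, and $u$ is bounded in terms of $\epsilon$ and $t_*$.

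\step{Step 3. The degree argument.} Fix $\epsilon$ small. By Step 2, the zero set of $\mathbf a$ in $\mathcal U\cap\{t_1\leq t_*\}$ is compact for every $t_*<0$. By \eqref{first}, the slice $t_1=-1$ of $\mathcal U$ is the whole ball $|\bc|<c_*$. By \eqref{degree}, $\mathbf a(\cdot,-1)$ has Brouwer degree one there. The homotopy invariance of the degree yields a zero with $t_1=t_*$.

We let $t_*\to0$ along a sequence on which $\bc$ and $\xi$ converge. The bounds of Step 2 give a solution on $[-1,0)$. It satisfies $h\geq-\epsilon_0$, \eqref{improved}, and \eqref{inner} for every $t_1<0$. In particular, with $c_0=\epsilon(1+\xi)>0$,
\begin{equation}\label{expansion}
\|\phi-c_0P_\ell\|_R=O(R^\kappa)\qquad\text{as }R\to0.
\end{equation}
Taking $R=y$ and $t\to0$ gives the final profile in the statement.

\step{Step 4. The blow-up rate.} Put $\lambda(t)=(c_0|t|^\ell)^{1/\gamma}$ and $\delta(t)=|t|^{1/2+\vartheta}$. For $\vartheta>0$ small, we have $\lambda=o(\delta)$ as $t\to0$, and \eqref{expansion} gives
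$$
\phi(\delta(t),s)=(1+o(1))\lambda(t)^\gamma\qquad\text{for }t-2|t|^{1+\vartheta}\leq s\leq t.
$$
Lemma \ref{lem.core} with $\tau=|t|^{1+\vartheta}$ yields $\phi(y,t)\leq(1+o(1))\lambda(t)^\gamma$ for $\lambda\leq y\leq\delta$. For $y\leq\lambda$, this is trivial because $h\leq1$.

For the opposite bound, fix $\theta<1$ and then $t_0$ close to $0$. We compare $g$ with the stationary solution $G_{\theta\lambda(t)}$ in $\{y\leq\delta(s),\ t_0\leq s\leq t\}$. The lateral values are ordered because $\lambda$ is decreasing. By \eqref{inner}, the initial values are ordered when $t$ is close to $0$. Altogether,
\begin{equation}\label{sandwich}
1-(1+o(1))(\lambda/y)^\gamma\leq g(y,t)\leq G\big((1+o(1))y/\lambda\big),\qquad y\leq\delta(t).
\end{equation}

Let $t_j\to0$ and $\lambda_j=\lambda(t_j)$, and note that $\lambda_j^2=o(|t_j|)$. Along a subsequence, the solutions $g(\lambda_jy,t_j+\lambda_j^2t)$ converge to a solution $\bar g$ defined for all $t\in\real$, with $1-y^{-\gamma}\leq\bar g\leq G$. By (P4), the corresponding $\bar u$ is bounded below on bounded sets, uniformly in time. Hence $\bar g\geq G_L$ for large $L$.

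Let $L_*\geq1$ be the least such $L$, and suppose that $L_*>1$. For $L$ near $L_*$, the inequality $\bar g\geq G_L$ holds outside a fixed ball. So a limit of time translates of $\bar u$ touches the stationary solution given by $G_{L_*}$ from above. By the strong maximum principle the two coincide up to that time, which contradicts $\bar g\geq1-y^{-\gamma}$. Thus $\bar g=G$.

This proves the convergence to $U_1$, with $b(t)$ proportional to $\lambda(t)^{-2\alpha}$. The asymptotics of $\|u(t)\|_\infty$ follow from \eqref{sandwich} and from $u\leq C\delta^{-2\alpha}=o(b)$ for $y\geq\delta$.

\step{Step 5. Continuation for even $\ell$.} For $\ell$ even, there is $Y$ such that $\Psi_\ell\geq c|t|^\ell$ on the curve $y=Y\sqrt{|t|}$, and $\Psi^{\bc}(\cdot,-1)>0$ on $[Y,\infty)$ for small $\bc$. For $\epsilon$ small, \eqref{improved} and Step 1 give $\phi>0$ on this curve. By comparison, $u\leq U_s$ outside it. Therefore $u(\cdot,0)\leq U_s$, and $u(\cdot,0)\not\equiv U_s$.

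Let $w_n$ solve the equation in \eqref{trunc} for $t>0$, with initial value $\min\{u(\cdot,0),n\}$. The $w_n$ increase to a solution $\tilde u\leq U_s$, which is continuous up to $t=0$ for $x\neq0$. By the strong maximum principle, $\tilde u<U_s$ for $t>0$. Lemma \ref{lem.below}, applied to the $w_n$ with $R$ small, shows that $\tilde u$ is bounded on compact subintervals of $(0,\infty)$. Thus $u$ is a peaking solution. \qed

\end{document}
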